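\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}

\title[Inelastic 2-soliton collision for gKdV]{A short proof that the 2-soliton collision is inelastic for gKdV equations with general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of the theorem of C. Mu\~noz that two small solitons of very
different sizes collide inelastically for non-integrable perturbations of the KdV, mKdV
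and Gardner equations. The defect is read off from two simple objects: the solitons on a
constant background, and the transmission coefficient of the linearized equation.
The argument gives upper and lower bounds of the same order for the residue.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper is about the generalized Korteweg--de Vries equation
\begin{equation}\label{gkdv}
u_t+(u_{xx}+f(u))_x=0,\qquad (t,x)\in\R\times\R .
\end{equation}
Its \emph{solitons} are the waves $Q_c(x-ct)$, where $Q_c\in H^1$ is the positive even
solution of $Q_c''+f(Q_c)=cQ_c$. A \emph{pure 2-soliton} is a solution asymptotic in
$H^1$ to a sum of two solitons in both time directions. It describes an \emph{elastic}
collision. Such solutions are explicit for the integrable nonlinearities $u^2$ (KdV),
$u^3$ (mKdV) and $u^2+\mu u^3$ (Gardner) \cite{H1,H2,Wa,SP}. The question is whether
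they exist for any other $f$.

\subsection{Setting and hypotheses}
We assume that
\begin{equation}\label{hypf}
f\in C^5(\R),\qquad f(u)=u^m+O(u^{m+1})\ \text{ as }u\to0,\qquad m=2\text{ or }3.
\end{equation}
The equation is locally well posed in $H^1$ \cite{KPV}. With $F(u)=\int_0^uf$, the flow
conserves
\[
M(u)=\tfrac12\int u^2,\qquad E(u)=\int\big(\tfrac12u_x^2-F(u)\big),\qquad
S_\sigma=E+\sigma M\quad(\sigma\in\R).
\]
Note that $S_\sigma'(u)=-u_{xx}+\sigma u-f(u)$ vanishes at $Q_\sigma$.
For stable solitons with speeds $0<c_2<c_1$, Martel \cite[Theorem 1 and Remark 2]{Ma}
proved that exactly one solution satisfies
\begin{equation}\label{in}
\lim_{t\to-\infty}\|u(t)-Q_{c_1}(\cdot-c_1t)-Q_{c_2}(\cdot-c_2t)\|_{H^1}=0 .
\end{equation}
For $t$ negative enough, he obtains $u(t)$ as the weak $H^1$ limit of solutions $u_n(t)$
that equal the sum of the two solitons at times $t_n\to-\infty$. Other positions of the
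solitons reduce to \eqref{in} by translation in $t$ and $x$.

\subsection{Earlier results in non-integrable cases}
Martel and Merle proved that the collision is inelastic for $f(u)=u^4$ and $c_2\ll c_1$
\cite{MM1}. For general $f$ they showed that both solitons survive, and left elasticity
open \cite{MM2}. Mu\~noz \cite{Mu} settled this question for small solitons, with bounds
on the residue. His proof solves six coupled linear systems, checks that their
non-localized source terms cancel, and expands one coefficient in a small parameter.

For the quartic equation, arguments based on spatial tails exclude pure 2-solitons without
following the collision; see \cite{MM5} and, for all speeds, the recent paper of Liu and
Yang \cite{LY}. Those results do not measure the residue and do not cover the
nonlinearities considered here.

\subsection{Main results}
We prove Theorems 1.3 and 1.4 of \cite{Mu} in the following form.

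\begin{thm}[No pure 2-soliton]\label{T1}
Assume \eqref{hypf}. Suppose that $f\in C^{p+1}$ and $f^{(p)}(0)\ne0$ for some integer
$p\ge4$, and take $p$ minimal. There is $\delta_f>0$ such that, if $0<c_1\le\delta_f$ and
$0<c_2\le\delta_f\,c_1^{(p-1)/(m-1)}$, then \eqref{gkdv} has no pure 2-soliton with speeds
$c_1,c_2$. The outgoing speeds of the solution \eqref{in} satisfy $c_1^+>c_1$ and
$c_2^+<c_2$.
\end{thm}

Rescaling the larger speed to $1$ replaces $f$ by $c_1^{-m/(m-1)}f(c_1^{1/(m-1)}u)$.
The new nonlinearity has the form
\begin{equation}\label{fe}
f=f_0+\ve g,\qquad
f_0(u)=\begin{cases}u^2+\mu u^3,&m=2,\\ u^3,&m=3,\end{cases}
\qquad g\in C^5,\quad g(u)=O(u^4),
\end{equation}
with $\ve=f^{(p)}(0)c_1^{(p-m)/(m-1)}/p!$. We set $\mu=0$ if $m=3$. Given $\delta>0$, for
small $c_1$ we have
\begin{equation}\label{small}
|\ve|+|\mu|+\|g-u^p\|_{C^5([-3,3])}\le\delta .
\end{equation}
Theorem \ref{T1} is therefore a consequence of the next statement.

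\begin{thm}[Size of the defect]\label{T2}
Let $m\in\{2,3\}$, let $p\ge4$ be an integer, and put $q=\frac2{m-1}+\frac14$.
There are $\delta,K>0$ with the following property. Assume \eqref{fe}, \eqref{small} and
$0<c\le\delta|\ve|$. Let $u$ satisfy \eqref{in} with $c_1=1$, $c_2=c$. Then there are
$c_1^+>c_2^+>0$ and $\rho_1(t),\rho_2(t)$ for which
\[
w^+(t)=u(t)-Q_{c_1^+}(\cdot-\rho_1(t))-Q_{c_2^+}(\cdot-\rho_2(t))
\]
tends to $0$ in $H^1(x>ct/10)$ as $t\to+\infty$, and the following bounds hold.
\begin{enumerate}
\item Residual term. For all large $t$,
\begin{equation}\label{res}
K^{-1}|\ve|c^{q+\frac12}\le\|w^+_x(t)\|_{L^2}+\sqrt c\,\|w^+(t)\|_{L^2}
\le K|\ve|c^{q+\frac12}.
\end{equation}
\item Outgoing speeds.
\begin{equation}\label{speeds}
K^{-1}\ve^2c^{2q+1}\le c_1^+-1\le K\ve^2c^{2q+1},\qquad
K^{-1}\ve^2c^{q+\frac74}\le1-\frac{c_2^+}c\le K\ve^2c^{q+\frac34}.
\end{equation}
\end{enumerate}
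\end{thm}

\begin{rem}[Comparison with \cite{Mu}]
For small $\ve$, our range contains the range $c\le|\ve|^{m-1+1/25}$ of \cite{Mu}. The upper
bounds given there for the residue and for $c_1^+-1$ are $K|\ve|c^q$ and $K\ve^2c^{2q}$.
Here they are improved to match the lower bounds.

For $1-c_2^+/c$, the arXiv version of \cite{Mu} states the lower bound
$K^{-1}\ve^2c^{3q+1/4}$ and the upper bound $K\ve^2c^{3q-7/4}$. The first follows from
\eqref{speeds}, and so does the second when $m=3$. When $m=2$ the second reads $K\ve^2c^5$,
which is incompatible with the lower bound $K^{-1}\ve^2c^4$ in \eqref{speeds}. The cause is
the sign of an exponent: the mass lost by the small soliton has to be divided by
$M(Q_c)\asymp c^{q-3/4}$, not multiplied by it. With this correction the two bounds of
\cite{Mu} become $K^{-1}\ve^2c^{q+7/4}$ and $K\ve^2c^{q-1/4}$, and both follow from
\eqref{speeds}.
\end{rem}

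\subsection{Sketch of the proof}
We keep the scheme of Martel and Merle \cite{MM1,MM2}, also used in \cite{Mu}: an
approximate solution during the collision, an energy estimate, and stability afterwards.
Three things change.
\begin{enumerate}
\item The small soliton is treated as a slowly varying background, which is modified only
\emph{behind} the large soliton. One linear problem, which is always solvable, then gives
every order. There is no cancellation to check, and the approximation is pure before the
collision by construction.
\item The profiles are never computed. The outgoing small wave is a translate of $Q_c$
plus $d\,Q_cQ_c'$, where $d$ is given by the closed formula \eqref{defd}. Its derivative
in $\ve$ comes down to a binomial coefficient and one integral.
\item After the collision, one monotonicity formula, used with two values of a parameter,
determines $c_1^+$ to leading order. The conservation laws give all the other bounds.
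\end{enumerate}
A soliton that leaves a shelf behind it, with both governed by conservation laws, is a
classical picture in soliton perturbation theory \cite{MO,KM}. For KdV and mKdV, the speed
law found in Step 1 of the appendix is known in that setting; see \cite{KS}.

No lemma of \cite{Mu} is used. Apart from standard properties of one soliton, we rely on
three results: Martel's theorem above, the explicit integrable 2-solitons, and the
asymptotic stability of two solitons that are already separated
(Proposition \ref{AS}).

Section \ref{S2} constructs the approximate solution, Section \ref{S3} contains the
stability estimates, and Section \ref{S4} proves Theorem \ref{T2}. The appendix
differentiates $d$.

\section{Construction of an approximate solution}\label{S2}

In Sections \ref{S2} and \ref{S3} we assume only \eqref{fe}, \eqref{small} and
$0<c\le\delta$, so $\ve=0$ is allowed. Put
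\[
r=\tfrac2{m-1}\in\{1,2\},\qquad \ka=\sqrt c,\qquad T=c^{-\frac12-\frac1{100}},\qquad
Q=Q_1,\qquad v=Q_c .
\]
Let $Q_*$ be the soliton of speed $1$ for $f=u^m$, and let
$L=-\partial_y^2+1-f'(Q)$ and $\Lambda Q=\partial_\sigma Q_\sigma|_{\sigma=1}$.
Constants depend only on $m$ and $p$, and $o(1)$ tends to $0$ with $\delta$.
We write $O(\ka^\infty)$ for a quantity that is $O(\ka^n)$ for every $n$. For a function of
$z$, we write $k=\cO(\alpha)$ if
\[
|k^{(j)}(z)|\le K\alpha\,\ka^je^{-\ka|z|/2}\qquad\text{for }0\le j\le3 .
\]
Let $\cY$ be the space of continuous functions that are $O(e^{-\theta|y|})$ for all
$\theta<1$. Let $\cU$ be a small $C^5([-3,3])$ neighborhood of $u^m$ among the functions
satisfying \eqref{hypf}.

The following facts are classical for $u^m$ \cite{We}. They extend uniformly to
$f\in\cU$ by the implicit function theorem, which also shows that $Q$ is a $C^1$ function
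of $f$. We have $\ker L=\R Q'$, $L\Lambda Q=-Q$, $\int Q\Lambda Q>0$, and
\begin{equation}\label{coer}
\|\eta\|_{H^1}^2\le K\langle L\eta,\eta\rangle+K\Big(\int\eta Q\Big)^2
\qquad\text{if }\int\eta Q'=0 .
\end{equation}
If $k\in\cY$ and $k\perp Q'$, then $L\phi=k$ has a unique solution $\phi\perp Q'$ with
$\phi,\phi',\phi''\in\cY$. Finally, $\ka^{-r-2}f(\ka^ru)=u^m+O(\ka^r)$ in $C^5$, so that
rescaling gives
\begin{equation}\label{vexp}
\big|\partial_z^j\big(v(z)-\ka^rQ_*(\ka z)\big)\big|\le K\ka^{r+1+j}e^{-\ka|z|/2}
\quad(j\le7),\qquad
\frac d{d\sigma}M(Q_\sigma)\asymp\sigma^{r-\frac32}\quad(0<\sigma\le\tfrac32).
\end{equation}

\begin{prop}[Approximate solution]\label{APP}
There are $C^1$ maps $f\mapsto d$ and $f\mapsto D$ on $\cU$, independent of $c$, with the
properties below. Here $d\in\R$, while $D\perp Q_*'$ lies in a fixed finite-dimensional
space of smooth exponentially decaying functions. Set
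\[
\nu=|\ve|+|d|+\ka\|D\|_{L^2}+\ka^2,\qquad \vt=\nu\ka^{2r+3}.
\]
There exist $\rho\in C^2([-T,T])$, with $\rho(-T)=-T$ and speed $\sigma=\rho'$, and
$V\in C^1([-T,T],H^2)$ such that:
\begin{enumerate}
\item Almost solution. We have $V_t-\sigma V_y+(V_{yy}+f(V))_y=\cA+\cB_y$ with
$\cA\in C_tH^1$, $\cB\in C^1_tL^2$, and
\begin{gather}
\|\cA\|_{H^1}+\|\cB\|_{L^\infty}+\ka^{\frac12}\|\cB\|_{L^2}+\|\cB_t\|_{L^2}\le K\vt,
\label{A1}\\
\|V-Q\|_{H^1}+|\sigma-1|\le K\ka^{\frac12},\qquad
\|V_t\|_{H^1}+|\sigma_t|\le K\ka^{\frac32},\qquad \|V_y\|_{L^1}\le K.\label{A2}
\end{gather}
\item End points. For some number $a=O(\ka)$ we have, in $H^1$,
\begin{align*}
V(-T)&=Q+v(\cdot-(1-c)T)+O(\ka^\infty),\\
V(T)&=Q+a\Lambda Q+v^+(\cdot+\rho(T)-cT)+O(a^2)+O(\ka^\infty).
\end{align*}
\item Outgoing wave. For some $\Delta=O(1)$,
\begin{equation}\label{out}
v^+=v(\cdot+\Delta)+R,\qquad R=d\,vv'+\ka^{2r+2}D(\ka\,\cdot)+\cO(\ka^{2r+3}).
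\end{equation}
Moreover $\|S_c'(v^+)\|_{L^2}\le K\vt\ka^{-1/2}$.
\end{enumerate}
\end{prop}

The proof takes up the rest of this section.

\subsection{Form of the approximate solution}
Let $y=x-\rho(t)$ and $z=x-ct$ be the coordinates attached to the two solitons. Their
difference $s=z-y=\rho(t)-ct$ will serve as time. Fix a smooth $\chi$ equal to $1$ for
$y\le-1$ and to $0$ for $y\ge1$. We look for
\[
V=v(z)+\chi(y)h(z)+\phi(s,y),\qquad \sigma=1+a(s),
\]
with $\phi$ localized in $y$. The background is thus $v$ ahead of the large soliton and
$v^+=v+h$ behind it. Since $V_t=(\sigma-c)V_s$, for any functions $v,h,\phi$ we have
\begin{equation}\label{id}
V_t-\sigma V_y+(V_{yy}+f(V))_y=A+\partial_y\big(B-(1-\chi)S_c'(v)-\chi S_c'(v+h)\big),
\end{equation}
where
\begin{align*}
A&=(\sigma-c)(\phi_s-\chi'h),\\
B&=\phi_{yy}-\sigma\phi+\chi''h+2\chi'h'+f(V)-(1-\chi)f(v)-\chi f(v+h).
\end{align*}
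Both $A$ and $B$ are localized in $y$. We solve only $A+B_y=0$. The term $S_c'(v+h)$ will
be small because $v+h$ turns out to be close to a soliton.

\subsection{Resolution of the profile equation}
We work with formal series in indeterminates $a,c,v_0,v_1,\dots$, where $v_j$ stands for
$v^{(j)}(s)$. Give $a$, $c$, $v_j$ the \emph{weights} $r$, $2$, $r+j$. A monomial of weight
$n$ will have size $\ka^n$. The \emph{order} of a monomial is the sum of the indices $j$ of
its factors $v_j$, that is, its number of derivatives.

The unknowns are a series $\phi=Q+\cdots$ with coefficients in $\cY$, and two real series
$H$ and $P$ containing only monomials of positive order. The last two stand for $h(s)$ and
$a'(s)$. Differentiation in $s$ is represented by the derivation
\[
\partial a=P,\qquad\partial c=0,\qquad\partial v_j=v_{j+1},
\]
which raises both weight and order. In $A$ and $B$, replace $\phi_s$, $v(z)$, $h(z)$,
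$h'(z)$ by $\partial\phi$, $e^{y\partial}v_0$, $e^{y\partial}H$, $e^{y\partial}\partial H$.
Replace $f$ by its Taylor polynomial of degree $4$, centered at $Q(y)$ in $f(V)$ and at $0$
in $f(v)$ and $f(v+h)$. This gives formal series $\mathsf A$ and $\mathsf B$. Their
coefficients are in $\cY$, because $f^{(j)}(Q)-f^{(j)}(0)\in\cY$ for $j\le4$ and
$\chi\in\{0,1\}$ for $|y|\ge1$.

\begin{lem}\label{REC}
The equation $\mathsf A+\mathsf B_y=0$ has a solution $(\phi,H,P)$. The coefficients of
$\phi$ lie in $\cY$ with two derivatives, and all coefficients are $C^1$ functions of
$f\in\cU$.
\end{lem}

\begin{proof}
At order zero $\mathsf A$ vanishes, and $\mathsf B$ is the expansion of
$\phi''-(1+a)\phi+f(v_0+\phi)-f(v_0)$. Starting from $Q$, we cancel it one monomial in
$(a,v_0)$ at a time by inverting $L$ on even functions. The coefficient of $a$ in $\phi$ is
$\Lambda Q$.

For monomials $\mathbf n$ of positive order we use induction on the weight. The
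coefficients of $\mathbf n$ in $\phi,H,P$ must satisfy
\[
P_{\mathbf n}\Lambda Q-\big(L(\phi_{\mathbf n}+H_{\mathbf n}\chi)\big)'
=A_{\mathbf n}+B_{\mathbf n}',
\]
where $A_{\mathbf n},B_{\mathbf n}\in\cY$ depend only on coefficients of lower weight. Take
\begin{gather*}
P_{\mathbf n}=\frac{\int(A_{\mathbf n}Q-B_{\mathbf n}Q')}{\int Q\Lambda Q},\qquad
H_{\mathbf n}=\int(A_{\mathbf n}-P_{\mathbf n}\Lambda Q),\\
L\phi_{\mathbf n}=\int_y^\infty(A_{\mathbf n}-P_{\mathbf n}\Lambda Q)
-B_{\mathbf n}-H_{\mathbf n}L\chi .
\end{gather*}
The last right-hand side is in $\cY$ by the choice of $H_{\mathbf n}$. It is orthogonal to
$Q'$ by the choice of $P_{\mathbf n}$. So $\phi_{\mathbf n}$ exists.

Only $f^{(j)}(Q)$ and $f^{(j)}(0)$ with $j\le4$ occur. Each step is therefore $C^1$ in
$f\in C^5$ for the norms $\sup e^{\theta|y|}|\cdot|$, $\theta<1$.
\end{proof}

\subsection{Identification of the defect}\label{Sd}
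We need $H$ only up to weight $2r+1$. Every monomial of positive order in this range is
among
\begin{equation}\label{six}
v_1,\quad v_2,\quad v_3,\quad cv_1,\quad av_1,\quad v_0v_1 .
\end{equation}
Each of these is linear in $(a,v_0,v_1,\dots)$ or has order one. We examine these two parts
of the equation in turn.

\subsubsection*{Linear terms}
Keep the terms of degree one in $(a,v_0,v_1,\dots)$, and substitute $v_j=\xi^j$, $c=\xi^2$
and $a=P_{\rm lin}/\xi$. Then $\partial$ acts as multiplication by $\xi$, and the terms
$S_c'$ in \eqref{id} vanish. Put $\lambda=\xi-\xi^3$ and $\tau(\xi)=1+H_{\rm lin}$.
By \eqref{id}, the linear part of $V$ satisfies
$\lambda V_{\rm lin}-aQ'=(LV_{\rm lin})'$. So the formal Laurent series
$\Psi_\xi=V_{\rm lin}-aQ'/\lambda$ satisfies
\begin{equation}\label{jost}
(L\Psi_\xi)'=\lambda\Psi_\xi,\qquad
\Psi_\xi\sim e^{\xi y}\ \ (y\to+\infty),\qquad
\Psi_\xi\sim\tau(\xi)e^{\xi y}\ \ (y\to-\infty).
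\end{equation}
The asymptotics hold coefficient by coefficient, up to exponentially decaying terms. Thus
$\tau$ is the transmission coefficient of the linearized equation.

Let $\tilde f\in\cU$ be a second nonlinearity, and put $W=f'(Q)$,
$\tilde W=\tilde f'(\tilde Q)$. For $\Psi=\Psi_\xi$ and $\tilde\Psi=\tilde\Psi_{-\xi}$,
\eqref{jost} gives
\[
\big(L\Psi\,\tilde L\tilde\Psi-\lambda(\tilde\Psi\Psi'-\Psi\tilde\Psi')\big)'
=\lambda(W-\tilde W)\Psi\tilde\Psi .
\]
Integrating over $\R$ and dividing by $1-\xi^2$, we get
\begin{equation}\label{wr}
(1-3\xi^2)\big(1-\tau(\xi)\tilde\tau(-\xi)\big)
=\xi\int(W-\tilde W)\Psi_\xi\tilde\Psi_{-\xi}.
\end{equation}
For $\tilde f=f$ this says that $\log\tau$ is odd. Define $\beta$ and $\gamma$ by
\begin{equation}\label{tau}
\tau(\xi)=\exp\big(\beta\xi+\gamma\xi^3+O(\xi^5)\big).
\end{equation}

\subsubsection*{Terms of order one}
For $(\sigma,b)$ near $(1,0)$, let $b+\Phi$ be the even soliton of speed $\sigma$ on the
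constant background $b$:
\[
\Phi''-\sigma\Phi+f(b+\Phi)-f(b)=0,\qquad I=\int\Phi,\qquad N=\tfrac12\int\Phi^2 .
\]
By the implicit function theorem, $I$ and $N$ are $C^4$ functions of $(f,\sigma,b)$. Since
$\partial_\sigma N>0$, there is a unique curve $\sigma(b)$ with $\sigma(0)=1$ along which
\begin{equation}\label{adia}
\frac{dN}{db}=-I .
\end{equation}
We write $N(b)$ for $N$ along this curve. By \eqref{adia}, $N'$ is $C^3$ in $(f,b)$.

Put $b=v_0$ and $\sigma=1+a$. The part of order zero of $\phi$ agrees with the Taylor
expansion of $\Phi$ through degree $2$. The following identities are meant modulo terms of
degree at least $2$ in $(a,b)$. Write the parts of order one of $\phi,H,P$ as
$v_1\phi_1$, $v_1H_1$, $v_1P_1$, and substitute $c=f'(b)$. The coefficient of $v_1$ in
$\mathsf A+\mathsf B_y=0$ becomes
\[
\omega(\mathfrak d\Phi+1)=(L_bY)',
\]
where
\[
\omega=\sigma-f'(b),\quad \mathfrak d=\partial_b+P_1\partial_\sigma,\quad
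Y=y+H_1\chi+\phi_1,\quad L_b=-\partial_y^2+\sigma-f'(b+\Phi).
\]
Pairing with $\Phi$ and using $L_b\Phi'=0$ gives $\mathfrak dN=-I$. Next, $L_bY-\omega y$
tends to $0$ at $+\infty$ and to $\omega H_1$ at $-\infty$, so integration gives
$H_1=-\mathfrak dI$. Comparing with \eqref{adia}, we find
\begin{equation}\label{H1}
P_1=\sigma'(b)+O(b^2),\qquad H_1=N''(b)+O(b^2)\qquad
\text{when }a=\sigma(b)-1,\ c=f'(b).
\end{equation}
In particular $\beta=N''(0)$. We define the \emph{defect} by
\begin{equation}\label{defd}
d(f)=N'''(0)-\gamma f''(0).
\end{equation}
It is a $C^1$ function on $\cU$. The next result is proved in the appendix.

\begin{prop}[First variation of the defect]\label{DER}
For $p\ge4$, the derivative of $d(u^m+\ve u^p)$ at $\ve=0$ is
\[
d_{m,p}=\frac{p-3}{p+1}\Big[(p^2-3p+8)\int Q_*^{p-2}
+4(p-2)\mathbf 1_{m=2}\int Q_*^{p-1}\Big]>0 .
\]
\end{prop}

\begin{rem}
The residue in \cite{Mu} is $-2d(\ve)(Q_c^2)'$, with $d(\ve)\sim c_{m,p}\ve$. The formula
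above gives $d_{m,p}=-4c_{m,p}$, so the two computations agree.
\end{rem}

\subsection{Recomposition. Proof of Proposition \ref{APP}}
\emph{Step 1: from series to functions.}
Truncate $\phi,H,P$ after weight $8$. Let $\hat f$ be the Taylor polynomial of degree $4$
of $f$ at $0$. As $v$ is only $C^7$, we evaluate the $v_j$ by means of the equation of $v$:
\[
v_0=v(s),\qquad v_1=v'(s),\qquad v_{j+2}=\partial^j\big(cv_0-\hat f(v_0)\big).
\]
These are polynomials in $(c,v,v')$. They satisfy $v_j=\cO(\ka^{r+j})$, and
$v_j-v^{(j)}=\cO(\ka^{5r})$ for $j\le4$.

For $|a|\le1$, both $P$ and $\partial_aP$ are $O(\ka^{r+1}e^{-\ka|s|/2})$. Hence
$a'=P$, $a(-\infty)=0$ has a solution on $\R$, and $|a(s)|\le K\ka^r\min(1,e^{\ka s/2})$.
By \eqref{H1}, $P=\sigma'(0)v_1$ up to terms of weight at least $r+2$. Integrating and
using \eqref{vexp}, we get
\begin{equation}\label{aexp}
a=\sigma'(0)v+\ka^{r+1}a_*(\ka s)+O(\ka^{r+2}).
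\end{equation}
Here $a_*$ is a linear combination of $Q_*'$ and $Q_*^2$, and the remainder gains a factor
$\ka$ with each of its first three derivatives.

This defines $h$ and $\phi$. We define $s(t)$, and so $\rho(t)=s(t)+ct$, by
$s'=1+a(s)-c$ and $s(-T)=-(1-c)T$. A monomial of weight $n$ is $O(\ka^n)$, and it is
$\cO(\ka^n)$ if it contains some $v_j$. This gives \eqref{A2}. It also gives part (2),
because $|s(\pm T)|\ge T/2$ and $e^{-\ka T/4}=O(\ka^\infty)$.

\smallskip
\emph{Step 2: the outgoing wave.}
Write $\equiv$ for equality up to a term $\ka^{2r+2}k(\ka\,\cdot)+\cO(\ka^{2r+3})$, where
$k$ is a $C^1$ function of $f$ with values in a fixed finite-dimensional space of
polynomials in $Q_*$ and its derivatives, without constant term. By \eqref{vexp} and
\eqref{aexp}, every monomial of positive order and weight at least $2r+2$ is $\equiv0$.
Moreover
\[
av'\equiv\sigma'(0)vv',\qquad cv'=v'''+f'(v)v'\equiv v'''+f''(0)vv'.
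\]
Use these relations to eliminate $av_1$ and $cv_1$ from the list \eqref{six}. The
coefficients of $v',v'',v'''$ in $h$ are then those of $\xi,\xi^2,\xi^3$ in $\tau$. The
coefficient of $vv'$ is the derivative at $b=0$ of $H_1$ in \eqref{H1}. Thus
\[
h\equiv\beta v'+\tfrac12\beta^2v''+(\tfrac16\beta^3+\gamma)v'''+N'''(0)vv'.
\]
On the other hand, Taylor's formula and \eqref{vexp} give
\[
v(\cdot+\beta+\gamma c)-v\equiv
\beta v'+\tfrac12\beta^2v''+\tfrac16\beta^3v'''+\gamma cv'.
\]
Subtracting, $v+h-v(\cdot+\beta+\gamma c)\equiv d\,vv'$. This is \eqref{out}. Adding a
suitable multiple of $\ka^{r+1}$ to the shift makes $D$ orthogonal to $Q_*'$.

In particular $R=\cO(\nu\ka^{2r+1})$. Since $v(\cdot+\Delta)$ is a critical point of $S_c$
and $|v|^{m-1}\le K\ka^2$, we obtain
\begin{equation}\label{tail}
|S_c'(v^+)|+\ka^{-1}|\partial_zS_c'(v^+)|\le K\vt e^{-\ka|z|/2}.
\end{equation}
This completes part (3).

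\smallskip
\emph{Step 3: the error.}
Let $\mathsf A_8,\mathsf B_8$ be the evaluated parts of weight at most $8$ of
$\mathsf A,\mathsf B$. Then $\mathsf A_8+\partial_y\mathsf B_8=0$. By \eqref{id} we may take
\[
\cA=A-\mathsf A_8,\qquad \cB=B-\mathsf B_8-\chi S_c'(v^+).
\]
The last term satisfies \eqref{A1} by \eqref{tail}. For the others, note that
$|\ve|\ka^{5r}+\ka^9\le\vt$.

First replace $f$ in $B$ by its Taylor polynomials. Since $f^{(5)}=\ve g^{(5)}$, the error is
at most $K|\ve|\ka^{5r}(e^{-\ka|z|/2}+e^{-|y|/2})$. Its $s$-derivative obeys the same bound
with an extra factor $\ka$. This agrees with \eqref{A1}.

After this replacement, $A$ and $B$ are finite sums of products of a function of $y$ in
$\cY$ and of evaluated polynomials, or their first derivatives, taken at $s$ or $s+y$. For a
polynomial $X$ in the indeterminates, $\frac d{ds}X-\partial X$ is a polynomial multiple of
$(f-\hat f)(v)$. It is therefore $O(\vt)$, and so is its derivative. Also
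$\partial^9X=O(\ka^9)$. Repeated integration gives
\[
X(s+y)=\sum_{j\le8}\frac{y^j}{j!}(\partial^jX)(s)+O\big(\vt(1+|y|)^9\big),
\]
and the first derivatives of the remainder in $s$ and $y$ satisfy the same bound. The
monomials of weight at least $9$ are $O(\vt)$, with their derivatives. So the remaining parts
of $A-\mathsf A_8$ and $B-\mathsf B_8$ are $O(\vt e^{-|y|/2})$, as are the $y$-derivative of
the first and the $s$-derivative of the second. This proves \eqref{A1}. \qed

\section{Stability of the 2-soliton structure}\label{S3}

\subsection{Stability in the interaction region}
The next estimate is a variant of the energy argument of \cite{MM1,MM2}. The term $\cB$ is
included in the functional, so that no space derivative of it is needed.

\begin{prop}\label{EN}
Let $u$ solve \eqref{gkdv}, with $\|u(-T,\cdot+\rho(-T))-V(-T)\|_{H^1}\le\vt$. Then $u$
exists on $[-T,T]$, and there is $\zeta(t)$ such that
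\[
\|u(t,\cdot+\rho(t)+\zeta(t))-V(t)\|_{H^1}\le K\vt T,\qquad|\zeta(t)|\le K\vt T^2 .
\]
\end{prop}

\begin{proof}
Put $U=u(t,\cdot+\rho+\zeta)$ and $\eta=U-V$. As long as $\|\eta\|_{H^1}\le\ka$, the implicit
function theorem provides a $C^1$ function $\zeta$ with $\int\eta Q'=0$. With
$G=S_\sigma'(V)+\cB$, the two equations read
\[
U_t=\partial_yS_\sigma'(U)+\zeta'U_y,\qquad V_t=G_y+\cA .
\]
Pairing their difference with $Q'$ gives $|\zeta'|\le K(\|\eta\|_{H^1}+\vt)$.

Let $\bar\eta(t)=\sup_{[-T,t]}\|\eta\|_{H^1}$. The mass $M(U)$ is constant, and
$\frac d{dt}M(V)=\int(\cA V-\cB V_y)=O(\vt)$. Since $M(U)-M(V)=\int V\eta+M(\eta)$, we get
\begin{equation}\label{Qdir}
\Big|\int\eta Q\Big|\le K(\vt T+\ka^{\frac12}\bar\eta).
\end{equation}
Now set
\[
\mathcal F=S_\sigma(U)-S_\sigma(V)-\int G\eta
=\tfrac12\langle L\eta,\eta\rangle
+O\big(\ka^{\frac12}\bar\eta^2+\vt\ka^{-\frac12}\bar\eta\big).
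\]
This quantity can be differentiated for $H^1$ solutions. Indeed $E(U)$ and $M(U)$ are
constant, and $G\in C^1_tL^2\cap C_tH^2$ because $G_y=V_t-\cA$. With
$n=f(U)-f(V)-f'(V)\eta$ we have
\[
S_\sigma'(U)=G-\cB+S_\sigma''(V)\eta-n,\qquad G_t=\sigma_tV+S_\sigma''(V)V_t+\cB_t .
\]
It follows that
\[
\mathcal F'=\sigma_tM(\eta)-\int\cB_t\eta-\int V_tn
+\langle\cA,\cB-S_\sigma''(V)\eta+n\rangle
+\zeta'\int\big((V_t-\cA)\eta-\cB V_y\big).
\]
By \eqref{A1} and \eqref{A2},
$|\mathcal F'|\le K(\ka^{3/2}\bar\eta^2+\vt\bar\eta+\vt^2\ka^{-1/2})$. We integrate, and use
\eqref{coer} and \eqref{Qdir}:
\[
\bar\eta^2\le K\big(\ka^{\frac32}T\bar\eta^2+\vt T\bar\eta+(\vt T)^2\big).
\]
As $\ka^{3/2}T=o(1)$, this gives $\bar\eta\le K\vt T\ll\ka$. So the estimates persist up to
time $T$.
\end{proof}

The same computation controls the solution before the collision, uniformly in $f$ and $c$
(compare \cite[Proposition 5.1]{MM1}).

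\begin{lem}\label{BEF}
The solution \eqref{in} with $c_1=1$, $c_2=c$ satisfies
$\|u(t)-Q(\cdot-t)-v(\cdot-ct)\|_{H^1}=O(\ka^\infty)$ for $t\le-T/2$.
\end{lem}

\begin{proof}
Take $\rho=t$, $V=Q+v(\cdot+(1-c)t)$, $\cA=0$ and $\cB=f(V)-f(Q)-f(V-Q)$. Then \eqref{A1} and
\eqref{A2} hold for all $t\le-T/2$, with $\vt$ replaced by $\vt(t)=\Theta e^{\ka t/4}$ for any
$\Theta\in[1,\ka^{-3}]$. Repeat the last proof from an arbitrary initial time $t_1$, with
$\bar\eta(t)=\vt(t)\sup_{[t_1,t]}(\|\eta\|_{H^1}/\vt)$. Each integration in time now costs a
factor $K/\ka$ instead of $T$. Hence a solution within $\vt(t_1)$ of the sum of the two
solitons at time $t_1$ stays within $K\ka^{-2}\vt(t)$ of that sum on $[t_1,-T/2]$.

Apply this with $\Theta=1$ to Martel's sequence $u_n$. By weak convergence, $u(t)$ satisfies
the same bound for very negative $t$. Then apply it to $u$ itself with $\Theta=\ka^{-3}$.
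\end{proof}

\subsection{Stability for large time}
We quote a result of Martel and Merle on solitons that are already moving apart. It is
\cite[Proposition 2 and Claim 2.1]{MM4} with $\omega=\frac1{m-1}$; for the limits of
$\rho_j'$, see also \cite{MM3,MM2}. As in \cite{Mu}, it is used with constants uniform in
$f\in\cU$. The proofs involve $f$ only through bounds on its derivatives and through
coercivity constants, which are stable under small perturbations of $u^m$.

\begin{prop}[\cite{MM3,MM4}]\label{AS}
Let $c$ be small and let $u$ solve \eqref{gkdv}. Suppose that
\[
\|u(T)-Q(\cdot-y_1)-v(\cdot-y_2)\|_{H^1}\le c^q,\qquad
\tfrac12T\le y_1-y_2\le\tfrac32T .
\]
Then there are $c_1^+,c_2^+$ and $C^1$ functions $\rho_1,\rho_2$ on $[T,\infty)$ such that
\begin{gather*}
\|u(t)-Q(\cdot-\rho_1(t))-v(\cdot-\rho_2(t))\|_{H^1}\le Kc^{q-\frac12},\qquad
|\rho_1'(t)-1|\le\tfrac1{10},\\
|\rho_1(T)-y_1|+|c_1^+-1|\le Kc^q,\qquad |c_2^+/c-1|\le Kc^{\frac1{m-1}}.
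\end{gather*}
As $t\to+\infty$, $\rho_j'(t)\to c_j^+$, and the function $w^+$ of Theorem \ref{T2} tends to
$0$ in $H^1(x>ct/10)$.
\end{prop}

\subsection{A monotonicity formula}
The following lemma is of a standard type \cite{MMT,Ma}. Let
$\psi(x)=\frac2\pi\arctan e^{x/4}$ and
\[
J_\alpha(t)=\int\big(\tfrac12u_x^2-F(u)+\tfrac\alpha2u^2\big)\,\psi(x-\tfrac t2)\,dx .
\]

\begin{lem}\label{MON}
In Proposition \ref{AS}, suppose also that $y_1\ge\frac9{10}T$. Then
$S_\alpha(Q_{c_1^+})\le J_\alpha(T)+O(\ka^\infty)$ for $\alpha\in\{\frac12,\frac32\}$.
\end{lem}

\begin{proof}
Integration by parts, justified by the usual regularization, gives
\begin{align*}
J_\alpha'={}&\int\Big[-\tfrac12(u_{xx}+f(u))^2-u_{xx}^2
-\big(\tfrac14+\tfrac{3\alpha}2\big)u_x^2-\tfrac\alpha4u^2\Big]\psi'
+\tfrac12\int(u_x^2+\alpha u^2)\psi'''\\
&+\int\Big[f'(u)u_x^2+\alpha uf(u)+(\tfrac12-\alpha)F(u)\Big]\psi' .
\end{align*}
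Since $|\psi'''|\le\psi'/16$, we get
$J_\alpha'\le\int(K|u|-\frac1{10})(u_x^2+u^2)\psi'$. The first factor is negative outside an
interval of fixed length around $\rho_1(t)\ge\frac34t$. On that interval
$\psi'\le Ke^{-t/16}$. Hence $J_\alpha(t)\le J_\alpha(T)+Ke^{-T/16}$. Finally
$J_\alpha(t)\to S_\alpha(Q_{c_1^+})$ by Proposition \ref{AS}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

\noindent\textbf{1. Behavior at $\pm T$.}
For the moment we allow $\ve=0$ and any $c\le\delta$. By Lemma \ref{BEF} and
$\vt\ge\ka^9$, Proposition \ref{EN} applies to $u$. Thus
\begin{equation}\label{atT}
u(T)=Q(\cdot-x_1)+v^+(\cdot-x_2)+\eta,\qquad
\eta=a\Lambda Q(\cdot-x_1)+O_{H^1}(a^2+\vt T),
\end{equation}
with $x_1=(1+o(1))T$ and $x_2=cT+O(1)$.

\medskip
\noindent\textbf{2. The integrable case.}
We claim that $d(f_0)=0$ and $D(f_0)=0$. For $f=f_0$, the solution $u$ is the explicit
2-soliton \cite{H1,H2,Wa,SP}. As $t\to+\infty$ it is asymptotic in $H^1$ to
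\[
Q(\cdot-t-\ell)+v(\cdot-ct+\ell/\ka),\qquad \ell=2\log\frac{1+\ka}{1-\ka}.
\]
By uniqueness in \eqref{in}, $u(t,x)=u(t_0-t,x_0-x)$ for some $t_0,x_0=O(1)$. By Lemma
\ref{BEF}, $u(T)$ is then a sum of translates of $Q$ and $v$, up to $O(\ka^\infty)$.
Compare this with \eqref{atT} on $x<T/2$. For some $\Delta'$ we obtain
\[
\|v(\cdot+\Delta)+R-v(\cdot+\Delta')\|_{L^2}\le K\ka^{2r+3}T .
\]
Since $\|R\|_{L^2}\le K\ka^{2r+1/2}$, the number $k=\ka^{-r}(\Delta'-\Delta)$ is bounded.
Rescale and divide by $\ka^{2r+1/2}$. By \eqref{vexp} and \eqref{out},
\[
\|d\,Q_*Q_*'+\ka D-kQ_*'\|_{L^2}\le K\ka(|d|+|k|)+K\ka^{\frac32-\frac1{50}} .
\]
Let $\ka\to0$. As $Q_*Q_*'$ and $Q_*'$ are linearly independent, $d=0$. It follows that
$k=O(\ka)$, and then $D=0$ because $D\perp Q_*'$. This proves the claim.

\medskip
\noindent\textbf{3. Mass gained by the large soliton at time $T$.}
From now on $0<c\le\delta|\ve|$. Since $d$ and $D$ are $C^1$, Step 2 and Proposition
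\ref{DER} give
\[
d=(d_{m,p}+o(1))\ve,\qquad\|D\|_{L^2}\le K|\ve|,\qquad\nu\le K|\ve| .
\]
Hence $R=d\,\ka^{2r+1}\big[(Q_*Q_*')(\ka\,\cdot)+\cO(o(1))\big]$. Let $L_*$ be the operator
$L$ for $f=u^m$. Expanding $S_c$ at its critical point $v(\cdot+\Delta)$, we find
\begin{equation}\label{Gam}
\Gamma:=S_c(v^+)-S_c(v)
=\tfrac12d^2\ka^{4r+3}\big(\langle L_*(Q_*Q_*'),Q_*Q_*'\rangle+o(1)\big)
\asymp\ve^2c^{2q+1}.
\end{equation}
The quadratic form is positive by \eqref{coer}, because $Q_*Q_*'$ is odd and is not a multiple
of $Q_*'$. Note that $\Gamma\le\vt T$ and $(\vt T)^2=o(\Gamma)$.

By conservation, $S_c(u(T))=S_c(Q)+S_c(v)$. Expand the left side using \eqref{atT},
$S_c'(Q)=(c-1)Q$ and $\|S_c'(v^+)\|_{L^2}\le K\vt T$. For $X=\int Q(\cdot-x_1)\eta$ this yields
\[
(1-c)X=\Gamma+O\big(a^2+(\vt T)^2\big).
\]
By \eqref{atT} we also have $X=a\int Q\Lambda Q+O(a^2+\vt T)$. As $a=O(\ka)$, it follows that
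$|a|\le K\vt T$. Therefore
\begin{equation}\label{X}
\|\eta\|_{H^1}\le K\vt T,\qquad X=(1+o(1))\Gamma .
\end{equation}

\medskip
\noindent\textbf{4. The large soliton as $t\to+\infty$.}
We have $\|R\|_{H^1}+\|\eta\|_{H^1}\le K|\ve|c^q\le c^q$. So Proposition \ref{AS} and Lemma
\ref{MON} apply, with $y_1=x_1$ and $y_2=x_2-\Delta$. This gives $c_j^+$, $\rho_j$ and the
convergence of $w^+$. Put
\[
X_1=M(Q_{c_1^+})-M(Q),\qquad X_2=M(v)-M(Q_{c_2^+}).
\]
We will use the identity
\begin{equation}\label{dS}
\frac d{d\sigma}S_\alpha(Q_\sigma)=(\alpha-\sigma)\frac d{d\sigma}M(Q_\sigma).
\end{equation}
It gives $S_\alpha(Q_{c_1^+})=S_\alpha(Q)+(\alpha-1+o(1))X_1$. By \eqref{atT} and \eqref{X},
$J_\alpha(T)=S_\alpha(Q)+(\alpha-1)\Gamma+o(\Gamma)$. Lemma \ref{MON} therefore reads
\[
(\alpha-1+o(1))X_1\le(\alpha-1+o(1))\Gamma .
\]
The choice $\alpha=\frac32$ bounds $X_1$ from above, and $\alpha=\frac12$ bounds it from below.
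Hence $X_1=(1+o(1))\Gamma$. With \eqref{vexp} and \eqref{Gam}, this proves the bounds on
$c_1^+-1$.

\medskip
\noindent\textbf{5. The residual term and the small soliton.}
As $t\to+\infty$, the two solitons and $w^+$ decouple in $M$ and in $S_c$. By conservation,
$M(w^+(t))$ and $S_c(w^+(t))$ have limits $M^+$ and $S^+$. Using \eqref{dS} and
$c_2^+=(1+o(1))c$, we find
\begin{equation}\label{bal}
X_2=X_1+M^+,\qquad S^+=(1+o(1))X_1+o(c)X_2 .
\end{equation}
By Proposition \ref{AS}, $\|w^+\|_{L^\infty}^{m-1}\le Kc^{(m-1)(q-1/2)}=o(c)$. Thus
\[
S_c(w^+)=\big(\tfrac12+o(1)\big)\int\big((w^+_x)^2+c\,(w^+)^2\big).
\]
In particular $0\le cM^+\le2S^+$, and \eqref{bal} gives $S^+=(1+o(1))\Gamma$. By \eqref{Gam},
this is \eqref{res}.

Finally, \eqref{bal} shows that $\Gamma/2\le X_2\le K\Gamma/c$. By \eqref{vexp},
$X_2\asymp c^{q-3/4}(1-c_2^+/c)$. This gives the second half of \eqref{speeds} and ends the
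proof. \qed

\appendix
\section{Proof of Proposition \ref{DER}}

Let $f=u^m+\ve u^p$. A dot denotes $\partial_\ve$ at $\ve=0$. Primes on $N$, $\sigma$,
$\mathcal H$, $\Omega$ denote derivatives in $b$ along the curve \eqref{adia}.

\medskip
\noindent\textbf{1. The unperturbed curve.}
Let $\ve=0$. Put $\Pi(x)=1-\frac2{m+1}x^{m-1}$, with positive zero $x_*$. For
$\sigma=f'(b)+\Pi(2b)$, the first integral of the equation of $\Phi$ is
$\Phi_y^2=\Phi^2\Pi(\Phi+2b)$. In the variable $x=\Phi+2b$,
\[
I=2\int_{2b}^{x_*}\frac{dx}{\sqrt{\Pi(x)}},\qquad
N=\int_{2b}^{x_*}\frac{(x-2b)\,dx}{\sqrt{\Pi(x)}} .
\]
Hence $dN/db=-I$, so this is the curve \eqref{adia}. Explicitly, $\sigma=1+\frac23b$ if $m=2$,
and $\sigma=1+b^2$ if $m=3$.

\medskip
\noindent\textbf{2. Variation of $N$.}
Consider
\[
\mathcal H=\int\Big(\tfrac12\Phi_y^2-F(b+\Phi)+F(b)+f(b)\Phi\Big).
\]
Its gradient in $\Phi$ is $-\sigma\Phi$. Its partial derivative in $b$ is $-(\sigma-f'(b))I$,
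as one sees by integrating the equation of $\Phi$. Along \eqref{adia} we thus have
\[
\mathcal H'=-f'(b)N',\qquad\dot{\mathcal H}=-\sigma\dot N-\Omega,\qquad
\Omega(b)=\int\Big(\frac{(b+\Phi)^{p+1}-b^{p+1}}{p+1}-b^p\Phi\Big).
\]
Equality of the mixed derivatives gives
\[
\Pi(2b)\dot N'+\sigma'\dot N=-\Omega'+pb^{p-1}N'.
\]
Differentiate twice at $b=0$, and recall that $N''(0)=\beta$ and $p\ge4$. For both values of
$m$ the result is
\begin{equation}\label{N3}
\dot N'''(0)=f''(0)\dot\beta-\Omega'''(0).
\end{equation}
In the variable $x$,
\[
\Omega(b)=\frac2{p+1}\int_{2b}^{x_*}\Big(\sum_{i=0}^pb^i(x-b)^{p-i}-(p+1)b^p\Big)
\frac{dx}{\sqrt{\Pi(x)}} .
\]
Moving the lower limit to $0$ changes $\Omega$ by $O(b^{p+1})$. The coefficient of
$b^3x^{p-3}$ in the bracket is
\[
-\binom p3+\binom{p-1}2-(p-2)+1=-\frac{(p-3)(p^2-3p+8)}6 .
\]
Since $2\int_0^{x_*}x^{p-3}\Pi^{-1/2}dx=\int Q_*^{p-2}$, we obtain
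\begin{equation}\label{Om}
-\Omega'''(0)=\frac{(p-3)(p^2-3p+8)}{p+1}\int Q_*^{p-2}.
\end{equation}
If $m=3$, then $f''(0)=0$, and \eqref{defd}, \eqref{N3} and \eqref{Om} finish the proof.

\medskip
\noindent\textbf{3. Variation of $\tau$ when $m=2$.}
At $\ve=0$ we have $Q=\frac32(1-\theta^2)$ with $\theta=\tanh(y/2)$. The function
$Z_\xi=e^{\xi y}(\xi-\theta)^2$ satisfies $LZ_\xi'=\lambda Z_\xi$. So
$Z_\xi'/(\xi(1-\xi)^2)$ solves the equation in \eqref{jost} and behaves like $e^{\xi y}$ at
$+\infty$. This is the classical solution of the linearized KdV equation; see \cite{PW}.

It coincides with $\Psi_\xi$. Otherwise, let $\Xi_0\neq0,\Xi_1,\Xi_2$ be the first three
coefficients of the difference. They decay at $+\infty$, grow at most polynomially, and satisfy
\[
(L\Xi_0)'=0,\qquad(L\Xi_1)'=\Xi_0,\qquad(L\Xi_2)'=\Xi_1 .
\]
The first two equations give $\Xi_0=kQ'$ and $\Xi_1\in-k\Lambda Q+\R Q'$. Pairing the third
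with $Q$ gives $k=0$, a contradiction.

Multiplying the explicit formulas for $\pm\xi$, we find
\[
\Psi_\xi\Psi_{-\xi}=1-\frac{4Q'^2}{9\lambda^2}.
\]
Differentiating $LQ'=0$ in $\ve$ and pairing with $Q'$ gives $\int\dot WQ'^2=0$. Now
differentiate \eqref{wr}, with $\tilde f=u^2$ fixed:
\[
\frac{\dot\tau}\tau=-\frac\xi{1-3\xi^2}\int\dot W,\qquad\text{so that}\qquad
\dot\beta=-\int\dot W,\quad\dot\gamma=3\dot\beta .
\]
By \eqref{defd} and \eqref{N3}, $\dot d=-\Omega'''(0)+4\int\dot W$.

It remains to compute this integral. We have $\dot W=pQ^{p-1}+2\dot Q$ with $L\dot Q=Q^p$.
Also $L(1-2\Lambda Q)=1$ with $\Lambda Q=Q+\frac12yQ'$, and
$\int Q^{j+1}=\frac{3j}{2j+1}\int Q^j$. Therefore
\[
\int\dot W=p\int Q^{p-1}+2\int Q^p(1-2\Lambda Q)=\frac{(p-2)(p-3)}{p+1}\int Q_*^{p-1}.
\]
Together with \eqref{Om}, this proves Proposition \ref{DER}. \qed

\end{document}
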